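# A short proof of Ciucu's decomposition of the square grid into two quartered Aztec diamonds and a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved that the $n\times n$ grid is similar, at the level of adjacency matrices, to the disjoint union of two quartered Aztec diamonds of order $n-1$ and a path with edge weights 2. We give a proof of a few lines that uses neither case analysis nor eigenvalues. If $A$ is the adjacency matrix of the path, the grid acts on $n\times n$ matrices by $X\mapsto AX+XA$. A dimension count shows that every matrix is uniquely of the form $X+AY+Z$, where $X$ and $Y$ are skew-symmetric and $Z$ is symmetric and commutes with $A$. The three summands correspond to the three graphs. The resulting change of basis is explicit and has entries $0$ and $\pm1$. The same count gives Ciucu's decompositions of the mixed and odd Aztec diamonds.

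## Introduction

After Knuth [5] counted the spanning trees of the Aztec diamond, Stanley asked for the corresponding count for a quarter of the diamond. Ciucu [1] answered this question by means of a structural theorem, stated below as Theorem 2.1: a change of basis splits the square grid into two quartered Aztec diamonds and a weighted path. Kenyon, Propp and Wilson [4, §6.8] obtained the count by another method, and Louis [6, §3.1] later expressed it through the number of spanning trees of the grid.

The proof in [1] folds the grid along a diagonal and introduces two families of vectors on the resulting weighted directed graph. The action of the adjacency matrix is checked on the first family in twelve local configurations, and on the second from diagrams. A weighted summation identity and an induction then show that the vectors span.

One can also reach the theorem by a standard spectral argument. One diagonalizes the path, forms the products of its eigenvectors to diagonalize the grid, and antisymmetrizes these to diagonalize the quartered diamond. The spectra then match, and diagonalizable matrices with equal spectra are similar. This is already much shorter than [1], but it produces the similarity only through the diagonalization of all three graphs, in bases with trigonometric entries.

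The proof given here needs no folding and no diagonalization. It starts, as both arguments above do, from the fact that the skew-symmetric matrices carry one copy of the quartered diamond. Multiplying them by the adjacency matrix of the path gives the second copy, and the orthogonal complement of the two copies is the weighted path. The only tool is a dimension count over $\mathbb Q$.

The ingredients are classical. The action of $X\mapsto AX+XA$ on skew-symmetric matrices is the second additive compound of $A$ (see Fiedler [3]). The symmetric matrices $Z$ for which $AZ$ is also symmetric, and the count of the linear conditions defining them, are familiar from the work of Taussky and Zassenhaus [7]. Our basis is also closely related to Ciucu's (see Remark 2.4). What we add is the observation that this count, read as a decomposition of the space of matrices, proves his theorem.

Section 1 contains the count and Section 2 the proof of the theorem. In Section 3 we apply the same lemma to two further decompositions from [1]. We close with an open problem.

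## 1. A decomposition lemma for square matrices

All matrices have rational entries. We write $X^t$ for the transpose of $X$, and $e_1,e_2,\dots$ for the standard column vectors. Let $\mathbf M$ be the space of $n\times n$ matrices and $\mathbf K$ the subspace of skew-symmetric ones.

Let $A\in\mathbf M$ be symmetric and tridiagonal, with nonzero entries next to the diagonal. For $0\le k<n$, the last nonzero coordinate of $A^ke_1$ is in position $k+1$, so these vectors form a basis of $\mathbb Q^n$. Let $\mathbf C$ be the space of symmetric matrices that commute with $A$.

**Lemma 1.1.** *The two maps*
$$
\mathbf K\oplus\mathbf K\oplus\mathbf C\to\mathbf M,\quad (X,Y,Z)\mapsto X+AY+Z,
\qquad\text{and}\qquad
\mathbf C\to\mathbb Q^n,\quad Z\mapsto Ze_1,
$$
*are bijections.*

*Proof.* Give $\mathbf M$ the inner product $\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$. A matrix $Z$ is orthogonal to $\mathbf K$ exactly when it is symmetric. Since $\langle Z,AY\rangle=\langle AZ,Y\rangle$, it is orthogonal to $A\mathbf K$ exactly when $AZ$ is symmetric, which for symmetric $Z$ means $AZ=ZA$. Thus $\mathbf C=(\mathbf K+A\mathbf K)^\perp$, and the first map is onto.

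If $Z\in\mathbf C$ and $Ze_1=0$, then $ZA^ke_1=A^kZe_1=0$ for all $k$, so $Z=0$. Thus the second map is one-to-one. These two facts give
$$
n^2\le 2\binom n2+\dim\mathbf C\le 2\binom n2+n=n^2 .
$$
Both inequalities are therefore equalities, and both maps are bijections. $\square$

## 2. The square grid and the quartered Aztec diamond

Following [1], we write $G\sim H$ when the weighted graphs $G$ and $H$ have similar adjacency matrices. Our similarities hold over $\mathbb Q$, and hence over $\mathbb R$ and $\mathbb C$.

Let $P_n$ be the path on $n$ vertices, and let $P_n^{(2)}$ be the same path with weight 2 on every edge. The grid $G_n$ is the subgraph of the lattice $\mathbb Z^2$ induced by the points $(i,j)$ with $1\le i,j\le n$. The quartered Aztec diamond $QAD_n$ is the subgraph induced by the points with $i,j\ge1$ and $i+j\le n+1$. The reflection $j\mapsto n+1-j$ identifies $QAD_{n-1}$ with the subgraph of $G_n$ induced by the points with $i<j$.

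**Theorem 2.1** (Ciucu [1, Theorem 2.1]). *For all $n\ge1$,*
$$
G_n\ \sim\ QAD_{n-1}\ \dot\cup\ QAD_{n-1}\ \dot\cup\ P_n^{(2)}. \tag{2.1}
$$

Before the proof, we recall how the theorem answers Stanley's question. Set $\lambda_j=2\cos\frac{j\pi}{n+1}$.

**Corollary 2.2** ([1]). *The characteristic polynomial of $QAD_{n-1}$ is $\prod_{1\le j<k\le n}(x-\lambda_j-\lambda_k)$. Its value at $x=4$ is the number of spanning trees of $QAD_{n+1}$.*

*Proof.* The eigenvalues of $G_n$ are the $n^2$ sums $\lambda_j+\lambda_k$, and those of $P_n^{(2)}$ are the sums with $j=k$. So (2.1) gives the first statement. For the second, we use the method of [2]. The bounded faces of $QAD_{n+1}$ are squares, and they induce a copy of $QAD_{n-1}$ in the planar dual. A connected plane graph has as many spanning trees as its dual, and the Matrix Tree Theorem, applied to the dual with the outer face as root, gives the claim. $\square$

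*Proof of Theorem 2.1.* Let $A$ be the adjacency matrix of $P_n$, and define $F:\mathbf M\to\mathbf M$ by
$$
F(X)=AX+XA .
$$
Put $E_{ij}=e_ie_j^t$, with $e_0=e_{n+1}=0$. Since $Ae_i=e_{i-1}+e_{i+1}$, we have
$$
F(E_{ij})=E_{i-1,j}+E_{i+1,j}+E_{i,j-1}+E_{i,j+1}. \tag{2.2}
$$
So the matrix of $F$ in the basis $\{E_{ij}\}$ is the adjacency matrix of $G_n$.

By subtraction, (2.2) also holds with each $E_{ij}$ replaced by $K_{ij}=E_{ij}-E_{ji}$. The $K_{ij}$ with $i<j$ form a basis of $\mathbf K$. A neighbor of a point above the diagonal lies on or above the diagonal, and $K_{ii}=0$. Hence $F$ preserves $\mathbf K$, and acts on it by the adjacency matrix of $QAD_{n-1}$.

For $X,Y\in\mathbf K$ and $Z\in\mathbf C$ we have
$$
F(X+AY+Z)=F(X)+A\,F(Y)+2AZ, \tag{2.3}
$$
and $2AZ\in\mathbf C$. By Lemma 1.1, we may use $(X,Y,Ze_1)$ as coordinates on $\mathbf M$. In these coordinates, (2.3) says that $F$ is $F|_{\mathbf K}\oplus F|_{\mathbf K}\oplus 2A$. This is (2.1). $\square$

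The proof is complete, but it is worth writing out the basis it produces. It consists of
$$
K_{ij}\ \ (i<j),\qquad AK_{ij}=E_{i-1,j}+E_{i+1,j}-E_{j-1,i}-E_{j+1,i}\ \ (i<j),\qquad Z_k\ \ (1\le k\le n),
$$
where $Z_k$ is the element of $\mathbf C$ with first column $e_k$. The next lemma shows that $Z_k$ is the indicator of a tilted rectangle of points, so every entry of the change of basis is $0$ or $\pm1$.

**Lemma 2.3.** *Let $f$ and $g$ be the indicator functions of $\{k+1,k+3,\dots,2n+1-k\}$ and $\{1-k,3-k,\dots,k-1\}$, respectively. Then the $(i,j)$ entry of $Z_k$ is $f(i+j)\,g(i-j)$.*

*Proof.* The matrix $Z$ with these entries is symmetric and has first column $e_k$. The product $f(i+j)g(i-j)$ vanishes when $i$ or $j$ equals $0$ or $n+1$. Therefore, for all $1\le i,j\le n$,
$$
(AZ-ZA)_{ij}=\bigl(f(i+j+1)-f(i+j-1)\bigr)\bigl(g(i-j+1)-g(i-j-1)\bigr).
$$
A nonzero value would require $i+j\in\{k,\,2n+2-k\}$ and $i-j=\pm k$, which forces $i$ or $j$ to be $0$ or $n+1$. So $Z\in\mathbf C$, and $Z=Z_k$. $\square$

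**Remark 2.4.** After the reflection $j\mapsto n+1-j$, the vectors $w_k$ of [1, Lemma 2.5] are the matrices $Z_k$, and the vectors $v_{ij}$ of [1, Lemma 2.4] are the symmetric parts of the matrices $AK_{ij}$. In our setting, the twelve cases of that paper reduce to the identity $F(AY)=AF(Y)$, its diagrams for the $w_k$ reduce to $F(Z)=2AZ$, and its spanning argument [1, Lemma 2.6] is replaced by Lemma 1.1.

## 3. The mixed and odd Aztec diamonds

Call the square $(i,j)$ of an $m\times m$ board *black* if $i+j$ is even, and join two black squares when they touch at a corner. This graph is the mixed Aztec diamond $MD_n$ if $m=2n$, and the odd Aztec diamond $OD_n$ if $m=2n+1$. The black squares with $i\le j$ induce the halved diamonds $HMD_n$ and $HOD_n$, respectively.

Let $Q_n$ be the path $P_n$ with a loop of weight 2 at every vertex. Let $R_n$ be the same graph, except that the last loop has weight 1. Negating the loop weights gives $Q_n'$ and $R_n'$.

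**Theorem 3.1** (Ciucu [1, Theorems 3.1 and 3.3]). *For all $n\ge1$,*
$$
MD_n\sim HMD_{n-1}\ \dot\cup\ HMD_{n-1}\ \dot\cup\ R_n\ \dot\cup\ R_n', \tag{3.1}
$$
$$
OD_n\sim HOD_{n-1}\ \dot\cup\ HOD_{n-1}\ \dot\cup\ Q_n\ \dot\cup\ Q_n'\ \dot\cup\ P_1. \tag{3.2}
$$

*Proof.* As in [5], we view the board as a tensor product of two paths. Let $A$ be the adjacency matrix of $P_m$, let $\mathbf M_0$ be the space of matrices supported on the black squares, and now set $F(X)=AXA$. Then $F(E_{ij})=\sum E_{i\pm1,j\pm1}$, so $F$ acts on $\mathbf M_0$ by the adjacency matrix of the diamond.

The skew-symmetric part $\mathbf K_0$ of $\mathbf M_0$ has a basis consisting of the $K_{ij}$ with $j-i\in\{2,4,\dots\}$, and $F(K_{ij})=\sum K_{i\pm1,j\pm1}$. No index pair in this sum lies below the diagonal, and $K_{ii}=0$. The shift $j\mapsto j-2$ thus shows that $F$ acts on $\mathbf K_0$ by the adjacency matrix of the halved diamond of order $n-1$.

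List the odd indices before the even ones. Then $\mathbf M_0$ consists of the block diagonal matrices, and
$$
A=\begin{pmatrix}0&B\\B^t&0\end{pmatrix},\qquad A^2=\begin{pmatrix}BB^t&0\\0&T\end{pmatrix},\qquad T=B^tB .
$$
Here $B$ has $m-n$ rows and $n$ columns, with ones in the positions $(r,r)$ and $(r+1,r)$ and zeros elsewhere. In particular, its columns are independent and $B^te_1=e_1$. The matrix $T$ is the adjacency matrix of $R_n$ if $m=2n$, and of $Q_n$ if $m=2n+1$.

Both blocks of $A^2$ satisfy the hypothesis of Lemma 1.1. Let $\mathbf C_0$ be the space of symmetric matrices in $\mathbf M_0$ that commute with $A^2$. Applying the lemma to each block, we see that every element of $\mathbf M_0$ is uniquely $X+A^2Y+Z$ with $X,Y\in\mathbf K_0$ and $Z\in\mathbf C_0$. Moreover,
$$
F(X+A^2Y+Z)=F(X)+A^2F(Y)+F(Z),\qquad F(Z)\in\mathbf C_0 .
$$
This yields the two halved diamonds, and it remains to identify $F$ on $\mathbf C_0$.

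By the lemma, the first columns $u$ and $v$ of the blocks of $Z=\operatorname{diag}(Z',Z'')$ are coordinates on $\mathbf C_0$. The blocks of $F(Z)$ are $BZ''B^t$ and $B^tZ'B$, and their first columns are
$$
BZ''B^te_1=Bv,\qquad B^tZ'Be_1=B^tZ'(BB^t)e_1=TB^tu .
$$
Since $B^t$ is onto, we may use instead the coordinates $v+B^tu$, $v-B^tu$, and the orthogonal projection of $u$ on $\ker B^t$. By the last display, $F$ multiplies these by $T$, $-T$ and $0$, respectively.

Conjugation by $\operatorname{diag}(1,-1,1,\dots)$ turns $-T$ into the adjacency matrix of $R_n'$ or $Q_n'$. Finally, $\ker B^t$ has dimension $m-2n$, so it contributes the single vertex $P_1$ exactly when $m$ is odd. $\square$

## 4. An open problem

In [1, §7], Ciucu asks for a decomposition of the $n\times n\times n$ grid into three copies of a graph on $(n^3-n)/3$ vertices and one graph on $n$ vertices. Is there a version of Lemma 1.1 for arrays with three indices that gives such a decomposition, again in a basis with entries $0$ and $\pm1$?
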